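# Optimal Tournament Rules Against Three Colluders and Against Large Coalitions

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $\alpha(k)$ be the smallest worst-case gain in winning probability that a Condorcet-consistent tournament rule must concede to $k$ teams who fix the matches among themselves. Schneider, Schvartzman and Weinberg proved $\alpha(2)=1/3$. We prove that
$$\alpha(3)=\frac25\qquad\text{and}\qquad\lim_{k\to\infty}\alpha(k)=\frac23 .$$
The first value is attained by an explicit monotone rule that is simultaneously optimal against pairs and triples. The second follows from a new lower bound that matches the known upper bound. We also construct a monotone rule whose manipulability is bounded away from $1$ uniformly in $k$.

## 1. Introduction

A *tournament* $T$ on $n$ teams specifies the winner of every pairwise match. We write $i\to j$ if $i$ beats $j$, and then call $i$ a *conqueror* of $j$. Let $d_i$ be the number of losses of $i$, and let $D(i)$ consist of $i$ and its conquerors. An undefeated team is a *Condorcet winner*. Such a team lies in every set $D(i)$.

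A *rule* $r$ maps each tournament to a probability distribution on the teams. We write $r_S(T)=\sum_{i\in S}r_i(T)$. Two tournaments are *$S$-adjacent* if they differ only in matches between members of $S$. A rule is

- *Condorcet-consistent* if a Condorcet winner is always chosen with probability $1$;
- *monotone* if turning a loss of $i$ into a win never decreases $r_i$;
- *$k$-SNM-$\alpha$* if $r_S(T')-r_S(T)\le\alpha$ whenever $|S|\le k$ and $T,T'$ are $S$-adjacent.

Let $\alpha(k)$ be the infimum of those $\alpha$ for which a Condorcet-consistent $k$-SNM-$\alpha$ rule exists for every $n$.

### Previous results

Altman and Kleinberg [1] showed that no Condorcet-consistent rule is $2$-SNM-$0$. Schneider, Schvartzman and Weinberg [2] proved that the random single-elimination bracket is $2$-SNM-$1/3$. They also proved
$$\alpha(k)\ge\frac{k-1}{2k-1},\tag{1}$$
and conjectured equality for all $k$.

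Schvartzman, Weinberg, Zlatin and Zuo [3] refuted the conjecture for large $k$ by showing $\alpha(939)>1/2$. They also gave a Condorcet-consistent, non-monotone rule that is $k$-SNM-$2/3$ for all $k$ [3, Theorem 1.2].

For $k=3$, Dinev and Weinberg [4] obtained the upper bound $31/60$. Mikšaník, Schvartzman and Soukup [5] improved this with a monotone rule that is $2$-SNM-$1/3$ and $3$-SNM-$1/2$. For each $d\ge k$ they also gave a monotone rule with gain at most $1-2d(d-1)\cdots(d-k+1)/d^{k+1}$. For the best $d$ this is $1-\Theta(k^{-2})$. The September 2026 paper of Ding, Li and Wang [6], which treats stronger pairwise notions, still reports the results of [5] for monotone rules with $k>2$.

### New results

**Theorem 1.** For every $n$ there is an explicit monotone, Condorcet-consistent rule that is both $2$-SNM-$1/3$ and $3$-SNM-$2/5$. By (1), $\alpha(3)=2/5$.

This strengthens the guarantee of the main theorem of [2] and proves the case $k=3$ of its conjecture.

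**Theorem 2.** Let $m\ge2$ be an integer, $B=\lceil m\ln m\rceil$ and $K=2m^{mB+1}$. If $n,k\ge K$, every Condorcet-consistent $k$-SNM-$\alpha$ rule on $n$ teams has
$$\alpha\ge\frac23-\frac4{3m}.$$
Together with the upper bound of [3], this gives
$$\frac23-O\!\left(\frac{\log\log k}{\sqrt{\log k}}\right)\le\alpha(k)\le\frac23 .$$

**Theorem 3.** For every $n$ there is a monotone, Condorcet-consistent rule that is $k$-SNM-$24/25$ for all $k$.

| Optimal worst-case gain | Previously known | This paper |
|---|---|---|
| Three teams | $[2/5,\ 1/2]$ | exactly $2/5$ |
| Coalitions of any size | $(1/2,\ 2/3]$ | exactly $2/3$ |
| Coalitions of any size, monotone rules | $(1/2,\ 1]$ | $[2/3,\ 24/25]$ |

The three proofs are independent of one another.

## 2. An optimal rule for pairs and triples

As in [5], we classify tournaments by their teams with at most two losses. The allocation of probability is new.

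### 2.1 The rule

We distribute $30$ *points* and write $\rho=30r$. A Condorcet winner receives all $30$ points. Suppose there is none.

A *leader* is a team with at most two losses, and a *1-leader* is a team with exactly one. Let $L$ be the set of leaders. Since $\binom{|L|}2\le2|L|$, we have $|L|\le5$. A *source* is a leader that beats all other leaders. If a team receives points in several roles, they are added.

**Type 0: $L=\varnothing$.** Each team with exactly three losses gets $4$. The leftover points are divided equally among all $n$ teams.

**Type 1: $L=\{a\}$.** Each conqueror of the source $a$ gets $8$, and $a$ gets $24-8d_a$. The leftover $6$ points are divided equally among all $n$ teams.

**Type 2: $|L|\ge2$ and there is a source $a$.** Team $a$ gets $12$, and its conquerors share $8$ equally. Every other leader has at most one loss inside $L\setminus\{a\}$, so there are two possibilities.

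- **2t:** $L\setminus\{a\}$ is $\{b\}$, or is $\{b,c\}$ with $b\to c$. Team $b$ gets $8$. Two more points go to the conqueror of $b$ other than $a$, or to $b$ itself if $d_b=1$.
- **2c:** $L\setminus\{a\}$ is a 3-cycle. Its members get $10/3$ each.

**Type 3: $|L|\in\{3,4\}$ and there is no source.** If $|L|=3$, the leaders form a cycle $u\to v\to w\to u$. If $|L|=4$, their numbers of losses inside $L$ are $1,1,2,2$. They then consist of such a cycle and a team $s$ with $u\to s$, $v\to s$ and $s\to w$, and this labelling is unique. In both cases call $\{u,v,w\}$ the *core*. Every 1-leader is in the core.

- **3a:** There is a 1-leader. Each core team gets $10$.
- **3b:** There is no 1-leader. Each core team gets $8$. For each core team, $2$ points go to its unique conqueror outside the core.

**Type 4: $|L|=5$.** Each leader gets $6$. Here every leader has two conquerors, and both are leaders.

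We use the following facts about tournaments without a Condorcet winner.

**Lemma 4.**

- **(F0)** At most seven teams have exactly three losses, and at most five do if $L\neq\varnothing$. In types 0 and 1, $n\ge7$.
- **(F1)** $\rho_{D(i)}\ge18$ for every leader $i$, and $\rho_{D(i)}\ge20$ for every 1-leader.
- **(F2)** A 1-leader gets at least $10$, and its conqueror gets at least $8$.
- **(F3)** Only a source can get more than $10$. A source $a$ gets at least $8$, and each of its conquerors gets at least $8/d_a$.
- **(F4)** Except in type 3a, a team that beats $h$ leaders gets at least $2h$.
- **(F5)** Suppose some leader lies outside a set $S$, and every leader outside $S$ has a conqueror in $S$. Then $\rho_S\ge4$.

*Proof.* Eight teams have at least $28>8\cdot3$ losses in total, and seven teams have at least $21>2+6\cdot3$. This gives the first part of (F0), and shows that the leftover in type 0 is nonnegative. In types 0 and 1 we have $\binom n2\ge1+3(n-1)$, so $n\ge7$.

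For (F1), a source $a$ has $\rho_{D(a)}\ge20$. For any other leader $i$:

- in type 2t, $D(i)$ contains $a$ and $b$, so it has at least $20$ points;
- in type 2c, it has $12+20/3$;
- in type 3, it contains two core teams, and has $20$ points in type 3a and at least $8+8+2$ in type 3b;
- in type 4, it has $18$.

Among these types, a 1-leader other than the source occurs only in 2t and 3a.

Facts (F2)–(F4) are read directly from the rule, using $n\ge7$ in types 0 and 1.

If there is a source, (F5) follows from (F3). In type 3, either $S$ contains a core team, or each core team has a second conqueror in $S$. In the latter case the type is 3b and $S$ gets $6$. In type 4, $S$ contains a conqueror of a leader, and that team gets $6$. ∎

### 2.2 Monotonicity

Let $j\to i$ in $T$, and obtain $T'$ by reversing this match. We show $\rho_i(T')\ge\rho_i(T)$.

If $T$ has a Condorcet winner, then $\rho_i(T)=0$. If only $T'$ has one, it is $i$. So assume neither has one. Unprimed symbols refer to $T$, so $d_i\ge2$. Note that $L'\subseteq L\cup\{i\}$. Also, every team that $i$ beats in $T$ has the same conquerors in $T'$.

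Suppose $d_i=2$. Then $\rho_i(T')\ge10$ by (F2). If $\rho_i(T)>10$, then $i$ is a type 2 source with $12$ points. It remains the source in $T'$ and gets at least $12$.

Now suppose $d_i\ge3$. There are four cases.

**(a) $T$ has type 0.** If $d_i=3$, then $\rho_i(T)\le4+26/7<8$, and $i$ is the source of $T'$. If $d_i\ge4$, then $T'$ has type 0. Either $i$ now has three losses, so it gains $4$ and loses at most $4/n$, or the leftover does not decrease.

**(b) $T$ has a source $a$, and $i\to a$.** Suppose $i\notin L'$. Then $a$ remains the source, and the payment to $i$ for beating $a$ does not decrease. If $T$ has type 1, so does $T'$, with the same leftover. If $T$ has type 2t and $i\to b$, then $b$ keeps its role and $i$ keeps the extra $2$ points.

Suppose instead that $i\in L'$. Then $i$ is the only leader of $T'$ that beats $a$. If $T'$ has a source, it must be $i$, which gets $12>\rho_i(T)$. Otherwise $T$ has type 2, $T'$ has type 3, and both $a$ and $i$ are in the core. Then $i$ gets $10$ if $d_a=1$, and at least $8$ if $d_a=2$. In either case this is at least $8/d_a+2\ge\rho_i(T)$.

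**(c) $T$ has type 1, and $a\to i$.** Here $\rho_i(T)=6/n$. If $i\in L'$, then $|L'|\le2$ and $i$ gets at least $8$. If $L'=\{a\}$, the leftover is unchanged. If $L'=\varnothing$, then either $i$ has three losses in $T'$ and gets at least $4$, or by (F0) at most six teams have three losses in $T'$. In the latter case the leftover is at least $6$.

**(d) $T$ has type 2, 3 or 4, and $i$ does not beat a source.** In type 3a we have $\rho_i(T)=0$, so exclude that type. Then $\rho_i(T)=2h$, where $h\le3$ is the number of leaders that $i$ beats. These remain leaders in $T'$, so (F4) suffices unless $T'$ has type 3a.

In that event $i$ is in the core of $T'$ and gets $10$. Indeed, otherwise this core would be a 3-cycle of leaders of $T$ containing a 1-leader of $T$, which happens only in type 3a. ∎

### 2.3 Pairs gain at most 10 points

Keep $T,T'$ as above and put $S=\{i,j\}$. We show $\rho_S(T')\le\rho_S(T)+10$.

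If $T$ has a Condorcet winner, then either it is $j$ or it remains a Condorcet winner, so there is no gain. If only $T'$ has one, then $i$ is a 1-leader of $T$ with $D(i)=S$, and (F1) applies.

Assume neither has one. Monotonicity gives $\rho_j(T')\le\rho_j(T)$. We may therefore assume $\rho_i(T')>10$, so that $i$ is the source of $T'$.

- **$T'$ has type 1.** Then $i$ has one loss in $T'$, and $\rho_S(T')=16+12/n$. In $T$, either $L=\{i\}$ and $\rho_S(T)=16+12/n$, or $L=S$ and $\rho_S(T)\ge20$.
- **$T'$ has type 2 and $j\in L'$.** Then $j$ has one loss in $T$ and two in $T'$. Hence $\rho_S(T)\ge10$ and $\rho_S(T')\le12+8$.
- **$T'$ has type 2 and $j\notin L'$.** Then $\rho_S(T')\le12+2$. There are leaders outside $S$, and $i$ beats all of them. So $\rho_S(T)\ge4$ by (F5). ∎

### 2.4 Triples gain at most 12 points

Fix a triple $S$ and all matches not inside $S$. This defines a *class* of eight mutually $S$-adjacent tournaments. We must show that $\rho_S$ varies by at most $12$ on the class.

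For $i\in S$, let $e_i$ be the number of conquerors of $i$ outside $S$. Let $O$ be the set of teams outside $S$ with at most two losses. The numbers $e_i$, the set $O$, and the conquerors of each member of $O$ are constant on the class.

We first dispose of four cases, in order.

1. If some $e_i=0$, then $D(i)\subseteq S$ throughout the class. So $\rho_S\in[18,30]$, by (F1) or by Condorcet-consistency.
2. If a team outside $S$ is undefeated, then $\rho_S=0$ throughout.
3. If some $o\in O$ has no conqueror in $S$, then $\rho_S\in[0,12]$ by (F1).
4. If some $o\in O$ is a 1-leader whose conqueror is in $S$, then $\rho_S\in[8,20]$ by (F2).

We may therefore assume:

> **(H)** Every $e_i\ge1$. No tournament in the class has a Condorcet winner. Each $o\in O$ has exactly two conquerors, and at least one of them is in $S$.

Consider three properties of the class.

- **(P)** Some $o\in O$ has both conquerors in $S$.
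- **(Q)** At least two members of $S$ have $e_i=1$.
- **(Q⁺)** There are two members of $S$ with $e_i=1$ that both beat every team in $O$.

**Lemma 5.** Assume (H). Throughout the class:

1. if $O\ne\varnothing$, then $\rho_S\ge4$;
2. if (P) or (Q) holds, then $\rho_S\ge8$;
3. if (Q⁺) holds, then $\rho_S\ge12$.

In each of these cases, type 0 does not occur in the class.

*Proof.* Part 1 is (F5).

Suppose (P) holds. If $o$ is the source, its conquerors get at least $8$ in total. Otherwise (F1) and (F3) give $\rho_S\ge18-10$.

Suppose (Q) holds, and let $j$ be the winner of the match between two members with $e_i=1$. Then $j$ is a leader, and $D(j)$ has exactly one member $o$ outside $S$. If $o$ is not a source, then $\rho_S\ge18-10$ again. If $o$ is the source, the type is 2. In type 2t, $S$ contains $b$, which gets at least $8$. In type 2c, $S$ contains two teams of the cycle and, by (H), a conqueror of $o$. It therefore gets at least $20/3+4$.

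Suppose (Q⁺) holds. Then $|O|\le1$, since the loser of a match inside $O$ would have three losses. This excludes type 4. In type 3, $S$ contains two core teams and gets at least $16$. Define $j$ as above, using the two members given by (Q⁺). The leader $j$ beats all of $O$, so any source lies in $S$. Thus $S$ gets at least $12$ in type 2, and at least $24-8e_j=16$ in type 1.

In every case we exhibited a leader, so type 0 does not occur. ∎

**Lemma 6.** Assume (H), and let $T$ be a tournament in the class with $L\ne\varnothing$. Then:

1. $\rho_S(T)\le24$;
2. if $\rho_S(T)>20$, then (Q⁺) holds;
3. if $\rho_S(T)>16$ and $O\ne\varnothing$, then (P) or (Q) holds.

*Proof.* We go through the types.

**Type 1.** The share of $S$ in the leftover is $18/n<4$. If $a\in S$, then $O=\varnothing$ and $\rho_S=24-8e_a+18/n<20$. If $a\notin S$, then either $\rho_S=8+18/n$, or (P) holds and $\rho_S=16+18/n$.

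**Type 2 with $a\notin S$.** Here $\rho_S\le18$. Unless (P) holds, a conqueror of $a$ is also outside $S$, and $\rho_S\le14$.

**Type 2 with $a\in S$.** Of the $8$ points shared by the conquerors of $a$, the set $S$ gets $0$ or $4$. It gets $4$ only if $e_a=1$. It remains to account for the last $10$ points.

- In type 2c, $S$ contains at most one team of the cycle, since otherwise some $e_i=0$. If it contains none, $\rho_S\le16$. If it contains one, the next team on the cycle witnesses (P), and $\rho_S\le16+10/3$.
- In type 2t with $b\notin S$, we have $\rho_S\le16$ unless the second conqueror of $b$ is in $S$. In that case (P) holds and $\rho_S\le18$.
- In type 2t with $b\in S$, we have $e_b=1$, and the second conqueror of $b$ is outside $S$. Thus $\rho_S\in\{20,24\}$. The only possible member of $O$ is $c$, which loses to $a$ and $b$. So $O\neq\varnothing$ implies (P). If $\rho_S=24$, then $e_a=1$ and (Q⁺) holds.

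**Type 3a.** By (H), a 1-leader lies in $S$ and its predecessor in the core does not. Hence $\rho_S\le20$. If $\rho_S>16$, its successor in the core also lies in $S$. Both then have $e_i=1$, which gives (Q).

**Type 3b.** If $S$ contains at most one core team, then $\rho_S\le8+6$.

If $S$ is the core, then $\rho_S=24$, every $e_i=1$, and $O\subseteq\{s\}$. The teams $u,v$ witness (Q⁺).

Otherwise write the core as $x\to y\to z\to x$, with $S=\{x,y,t\}$ and $t\ne z$. Then $e_y=1$ and $t$ does not beat $y$, so $\rho_S\le20$. If $\rho_S>16$, then $t$ beats $x$ or $z$. The first gives $e_x=1$ and hence (Q). The second gives (P).

**Type 4.** Here $\rho_S\le18$. If $\rho_S>16$, then $S\subseteq L$. By (H) each member has at most one loss inside $S$. So $S$ is a cycle with every $e_i=1$, which gives (Q). ∎

Lemmas 5 and 6 confine $\rho_S$ to an interval of length $12$ in each of the following cases.

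| Class | Range of $\rho_S$ |
|---|---|
| (Q⁺) holds | $[12,24]$ |
| (P) or (Q) holds, but not (Q⁺) | $[8,20]$ |
| $O\neq\varnothing$, and neither (P) nor (Q) holds | $[4,16]$ |

**The remaining case: $O=\varnothing$ and (Q) fails.** Put $\nu=3/n$. All leaders lie in $S$. Three leaders would force every $e_i=1$, as in type 4 above. So each tournament in the class with $L\ne\varnothing$ is of one of three kinds:

- (i) type 1 with $e_a=2$, where $\rho_S=8+6\nu$;
- (ii) type 1 with $e_a=1$, where $\rho_S=16+6\nu$;
- (iii) type 2t with $L=\{a,b\}$, $e_b=1$ and $e_a=2$, where $\rho_S=20$.

Whenever type 0 or 1 occurs, $\nu\le3/7$. Hence all three values lie in $[8,20]$.

Let $h$ be the number of three-loss teams outside $S$, which is constant on the class. A type 0 tournament $T_0$ with $g$ three-loss teams in $S$ has
$$\rho_S(T_0)=4g(1-\nu)+\nu(30-4h).$$
Two such values differ by at most $12$. Each is at most $12+18\nu<20$, so it exceeds the values in (i)–(iii) by less than $12$. It remains to bound the gain from $T_0$ to each of those three kinds.

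- In (i), the final value is below $12$.
- In (ii), team $a$ has $e_a=1$ and is not a leader of $T_0$, so it has exactly three losses there. Thus $g\ge1$. Also $h\le5$, by (F0) applied to the type 1 tournament. Hence $\rho_S(T_0)\ge4(1-\nu)+10\nu=4+6\nu$.
- In (iii), team $b$ must lose both its matches inside $S$ in $T_0$. Then $a$ wins a match inside $S$, and both $a$ and $b$ have exactly three losses. Hence $\rho_S(T_0)\ge8$.

The gain is at most $12$ in each case. This proves Theorem 1. ∎

## 3. The lower bound for large coalitions

We build tournaments indexed by a hidden word $x$, in which every team carries a word of its own. One family of manipulations shows that the winner's word agrees with $x$ on at most about an $\alpha$ fraction of the coordinates, on average. A second family shows that this fraction is at least about $2(1-\alpha)$.

### 3.1 The construction

Let $I=[m]\times[B]$ be the set of coordinates, divided into blocks $I_\ell=\{\ell\}\times[B]$. There is one team for each triple
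$$u=(\ell_u,s_u,y^u)\in[m]\times\{0,1\}\times[m]^I,$$
consisting of a *label*, a *bit* and a *word*. This gives $K$ teams. If $n>K$, add dummy teams that lose to all of these, with fixed results among themselves.

For $x\in([m]\cup\{*\})^I$ and non-dummy teams $u,v$, define
$$W_x(u,v)=\{\ell\in[m]:\ y^u_a=y^v_a\ne x_a\text{ for some }a\in I_\ell\}.$$
This set is symmetric in $u$ and $v$.

Define the tournament $T_x$ as follows. Matches between teams with equal labels are decided in a fixed way, independent of $x$. If $\ell_u\ne\ell_v$, then:

- $u$ wins if $W_x(u,v)=\{\ell_u\}$;
- $v$ wins if $W_x(u,v)=\{\ell_v\}$;
- otherwise, the team with the smaller label wins if and only if $s_u=s_v$.

Let $r$ be Condorcet-consistent and $k$-SNM-$\alpha$, with $k\ge K$. For $x\in[m]^I$, put
$$\operatorname{agr}(u,x)=\frac{|\{a\in I:y^u_a=x_a\}|}{|I|},\qquad A(x)=\sum_u r_u(T_x)\operatorname{agr}(u,x),$$
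where the sum is over non-dummy teams.

### 3.2 Agreement is small on average

**Lemma 7.** If $x$ is uniform in $[m]^I$, then $\mathbb E A(x)\le\alpha+1/m$.

*Proof.* For $a\in I$ and $c\in[m]$, let $H(a,c)=\{u:y^u_a=c\}$. Let $x^a$ be $x$ with coordinate $a$ replaced by $*$.

The sets $W_x(u,v)$ and $W_{x^a}(u,v)$ can differ only if $y^u_a=y^v_a=x_a$. Thus $T_x$ and $T_{x^a}$ are $H(a,x_a)$-adjacent, and
$$r_{H(a,x_a)}(T_x)\le\alpha+r_{H(a,x_a)}(T_{x^a}).$$
The sets $H(a,1),\dots,H(a,m)$ are disjoint, and $x_a$ is uniform and independent of $x^a$. So the last term has expectation at most $1/m$. Finally,
$$A(x)=\frac1{|I|}\sum_{a\in I}r_{H(a,x_a)}(T_x),$$
and the lemma follows by averaging over $a$. ∎

### 3.3 Agreement is large

**Lemma 8.** For every $x\in[m]^I$,
$$1-\alpha\le\frac{A(x)}2+\frac3{2m}.$$

*Proof.* For any non-dummy team $z$, the coalition $D(z)$ in $T_x$ has size at most $K$ and can make $z$ a Condorcet winner. Hence
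$$r_{D(z)}(T_x)\ge1-\alpha.\tag{2}$$

Choose $z$ at random as follows. Its label $\ell$ and its bit are uniform and independent. Its word equals $x$ outside $I_\ell$ and has independent uniform entries on $I_\ell$.

Fix a non-dummy team $u$, and let $\delta_\ell$ be the number of coordinates in $I_\ell$ where $y^u$ differs from $x$. Condition on a value $\ell\ne\ell_u$. Since $y^z$ equals $x$ outside $I_\ell$, we have $W_x(u,z)\subseteq\{\ell\}$.

If $W_x(u,z)=\{\ell\}$, then $z$ beats $u$. The set is empty with probability $(1-1/m)^{\delta_\ell}$. In that event the bit of $z$ makes $u$ win with probability exactly $1/2$.

By convexity on $[0,B]$, and because $(1-1/m)^B\le1/m$,
$$(1-1/m)^{\delta_\ell}\le1-\frac{\delta_\ell}B+\frac1m .$$
The average of $1-\delta_\ell/B$ over all labels is $\operatorname{agr}(u,x)$. The event $\ell=\ell_u$, which includes the possibility $z=u$, has probability $1/m$. Therefore
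$$\Pr[u\in D(z)]\le\frac1m+\frac12\left(\operatorname{agr}(u,x)+\frac1m\right).$$
Dummy teams never belong to $D(z)$. Multiply by $r_u(T_x)$, sum over $u$, and apply (2). ∎

Lemmas 7 and 8 give
$$1-\alpha\le\frac\alpha2+\frac2m,$$
that is, $\alpha\ge2/3-4/(3m)$. Since $\ln K=O(m^2\ln^2m)$, for large $k$ we can choose $m=\Omega(\sqrt{\log k}/\log\log k)$ with $K\le k$. This proves Theorem 2. ∎

## 4. A monotone rule for all coalition sizes

The rule of [3] uses the equilibrium of a zero-sum game on the tournament to give constant probability to every set $D(v)$. It then mixes this equilibrium with a fixed distribution. We follow the same outline. To obtain monotonicity, we replace the equilibrium probabilities by Banzhaf-style marginal contributions to the value of a randomly perturbed game.

**Lemma 9.** One can assign weights $q_i(T)\ge0$ to the teams of every tournament so that:

1. $q_i$ does not decrease when $i$ turns a loss into a win;
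2. $\sum_iq_i\le6$;
3. $\sum_{i\in D(v)}q_i\ge1/4$ for every team $v$.

*Proof.* Give each team an independent uniform *bonus* $\theta_i\in[-\frac12,\frac12]$. Form a zero-sum game whose rows are the teams with positive bonus and whose columns are the teams with negative bonus. Add a dummy row that loses to every column, and a dummy column that loses to every non-dummy row. Both dummies have bonus $0$. The row player maximizes the payoff
$$G_{ij}=\mathbf 1[i\to j]+\theta_i+\theta_j .$$
Let $p$ and $y$ be the lexicographically first optimal strategies of the row and column players, extended by zero to all teams.

Fix all bonuses except $\theta_i$. Let $f^+(t)$ be the value of the game when $i$ is a row with bonus $t\in[0,\frac12]$. Let $f^-(t)$ be the value when $i$ is a column with bonus $t\in[-\frac12,0]$. Let $f^0$ be the value when $i$ is absent. Define
$$\Delta_i=f^+(\tfrac12)-f^-(-\tfrac12),\qquad q_i=\mathbb E\,\Delta_i .$$

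**Property 1.** An extra win for $i$ can only raise its row and lower its column. So $\Delta_i$ does not decrease.

**Property 2.** The function $f^+$ is nondecreasing and convex, and the weight of $i$ in any optimal row strategy is a subgradient. Likewise, $f^-$ is nondecreasing and concave, and the weight of $i$ in any optimal column strategy is a supergradient. Since $\theta_i$ has density $1$,
$$f^+(\tfrac12)-f^+(0)=\mathbb E_{\theta_i}p_i,\qquad f^-(0)-f^-(-\tfrac12)=\mathbb E_{\theta_i}y_i.\tag{3}$$

We next bound $f^+(0)-f^-(0)$. Let $y^0$ be an optimal column strategy in the game without $i$. The dummy row shows that $\theta\cdot y^0\le f^0$. Against $y^0$, row $i$ with bonus $0$ therefore earns at most $f^0+1$, while every other row earns at most $f^0$. If $\hat p$ is an optimal row strategy for $f^+(0)$, it follows that
$$0\le f^+(0)-f^0\le\hat p_i\le2\bigl(f^+(\tfrac12)-f^+(0)\bigr).$$
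The last step is the subgradient inequality.

Similarly, let $p^0$ be an optimal row strategy without $i$. The dummy column shows that $f^0\le1+\theta\cdot p^0$. So column $i$ with bonus $0$ pays at least $f^0-1$ against $p^0$. If $\hat y$ is an optimal column strategy for $f^-(0)$, then
$$0\le f^0-f^-(0)\le\hat y_i\le2\bigl(f^-(0)-f^-(-\tfrac12)\bigr).$$

Combining these bounds with (3) gives
$$\mathbb E(p_i+y_i)\le q_i\le3\,\mathbb E(p_i+y_i).\tag{4}$$
Thus $q_i\ge0$ and $\sum_iq_i\le6$.

**Property 3.** Let $C$ be the set of conquerors of $v$ in $T$. Fix all bonuses except $t=\theta_v$, and let $f^\pm$ refer to $v$.

If $t<0$, optimality of $p$ against column $v$ gives $p(C)+\theta\cdot p+t\ge f^-(t)$. Hence
$$p(C)\ge f^-(-\tfrac12)-\tfrac12+|t|.$$
If $t>0$, optimality of $y$ against row $v$ gives $1-y(C)+t+\theta\cdot y\le f^+(t)$. Hence
$$y(C)\ge\tfrac12-f^+(\tfrac12)+|t|.$$
Since $\mathbb E|t|=1/4$, averaging over all bonuses yields
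$$\mathbb E\bigl(p(C)+y(C)\bigr)\ge\frac14-\frac{q_v}2.$$
By (4), $\sum_{i\in C}q_i+q_v\ge1/4$. ∎

*Proof of Theorem 3.* Fix a team $z$ to receive the unassigned probability, as with a residual claimant in mechanism design. If $T$ has a Condorcet winner, select it. Otherwise give each $i\ne z$ probability $\frac4{25}q_i(T-z)$, where $T-z$ is $T$ with $z$ deleted. Give the rest to $z$. By Lemma 9, $z$ receives at least $1/25$.

Among tournaments without a Condorcet winner, the probability of $z$ does not depend on its own matches, and every other team's probability is monotone by Lemma 9. Selecting Condorcet winners preserves monotonicity, as at the start of Section 2.2.

In every tournament, each set $D(v)$ has probability at least $1/25$. If there is a Condorcet winner, it belongs to $D(v)$. Otherwise the claim is clear for $v=z$, and follows from Lemma 9 for $v\ne z$.

Now let $T,T'$ be $S$-adjacent.

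- If one has a Condorcet winner outside $S$, so does the other, and $r_S=0$ in both.
- If one has a Condorcet winner $v\in S$, then $D(v)\subseteq S$ in both. Both values of $r_S$ lie in $[1/25,1]$.
- If neither has a Condorcet winner, both values lie in $[1/25,1]$ when $z\in S$, and in $[0,24/25]$ when $z\notin S$.

The gain is at most $24/25$ in every case. ∎

Choosing $z$ uniformly at random preserves these properties and makes the rule independent of the teams' names.

## 5. Remaining questions

The exact value of $\alpha(k)$ remains open for each fixed $k\ge4$, as does the smallest $k$ for which (1) is strict. We have not optimized the constant $24/25$, and we do not know whether a monotone rule can attain $2/3$ for all coalition sizes.
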